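\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp deviations for random elliptic PDEs]{Sharp Deviations for Random Elliptic PDEs with Small Noise at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a functional of the solution of an elliptic equation with a lognormal coefficient exceeds the level $b_0+\kappa\sigma^\alpha$ as the noise level $\sigma$ tends to zero. For every linear functional and every attainable $b_0$, the prefactor of the large deviation exponential is asymptotic to $c\,\sigma^\theta(\log 1/\sigma)^m$. The field need only be continuous, with a strictly positive definite covariance. Its most likely realizations may be nonunique, nonisolated or degenerate. For an arbitrary analytic functional of a Gaussian field the same law holds outside a closed null set of levels, and we show that exceptional levels do occur.
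\end{abstract}

\maketitle

\section{Introduction}

A structure or an aquifer whose material properties are known only approximately may, with small probability, behave very differently from its nominal model. A standard setting for estimating such probabilities is the equation
\begin{equation}\label{eq:pde}
-\nabla\cdot(a\nabla u)=f\quad\text{in }U\subset\R^d,\qquad a=a_0e^{-\sigma\xi},
\end{equation}
where $\xi$ is a centered Gaussian field and $\sigma>0$ is the noise level. A quantity of interest $\h(u)$ is then a functional $\g(\sigma\xi)$ of the field. We seek an asymptotic equivalent of $\PP\{\g(\sigma\xi)>b\}$ as $\sigma\to0$.

Li, Liu, Lu and Zhou \cite{LLLZ} treated the moderate levels $b=\g(0)+\kappa\sigma^\alpha$, $0<\alpha<1$. They obtained the equivalent $c\,\sigma^{1-\alpha}e^{-K(b)/2\sigma^2}$, where $K(b)$ is the least squared Cameron--Martin norm of a realization that reaches level $b$. They assume $\g'(0)\ne0$. For \eqref{eq:pde} they also assume a $C^{2,\beta}$ domain and $C^{1,\beta}$ sample paths, which excludes the exponential covariance. In their regime the optimal realization is unique and nondegenerate. At other levels it need not be.

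In this paper we remove these restrictions for linear functionals of $u$. At all levels $b_\sigma=b_0+\kappa\sigma^\alpha$ with $\g(0)\le b_0<\sup\g$ for which the event is rare, we prove that
\begin{equation}\label{eq:law}
\PP\{\g(\sigma\xi)>b_\sigma\}=(c+o(1))\,\sigma^{\theta}\Big(\log\frac1\sigma\Big)^{m}\exp\Big(-\frac{K(b_\sigma)}{2\sigma^2}\Big).
\end{equation}
Nothing is assumed about the optimal realizations or about $\g'(0)$. For general analytic functionals, \eqref{eq:law} holds for almost every $b_0$. We show that it can fail at the remaining levels, and when $b_\sigma$ tends to $\sup\g$.

Sharp asymptotics with a nondegenerate minimizer are classical; see \cite{Breitung,Azencott,BenArous} and the survey \cite{PF}. Recent work covers large and moderate deviations for rough models \cite{FGP}, computable prefactors in infinite dimensions \cite{SG}, dimension-explicit error bounds \cite{KK} and importance sampling \cite{LRSS}, in each case under a nondegeneracy hypothesis. For Laplace integrals on function space, Ellis and Rosen treated nondegenerate manifolds of minimizers \cite{ER2} and isolated degenerate minimizers \cite{ER1}; see also \cite{Bolthausen}. The idea of integrating out all but finitely many directions comes from that line of work, and we use polar coordinates as in the study of Gaussian chaos \cite{HKP}. In finite dimensions, stratified sets of minimizers with a prescribed local model are treated in \cite{Ievlev}. The power-logarithm law for a fixed analytic phase is a classical consequence of resolution of singularities \cite{AGV}, and it has been applied to heat kernels in \cite{BBN,NS}.

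What we add is a reduction of the tail probability that is uniform in the level and valid for any set of minimizers, the power-logarithm law along moving levels, and a proof that \eqref{eq:pde} has no exceptional levels. Section~\ref{sec:main} gives the setting and the results, and Section~\ref{sec:proof} the proofs. Two supporting lemmas are proved in the appendix.

\section{Main results}\label{sec:main}

\subsection{The problem setup}
Let $U\subset\R^d$ be any bounded open set. Let $V$ be a closed subspace of $H^1(U)$ that contains $H_0^1(U)$ and on which $\|u\|_{L^2}\le C\|\nabla u\|_{L^2}$. This covers Dirichlet and mixed boundary conditions. Let $a_0$ be measurable and bounded between two positive constants, and let $f\in V^*$. For $w\in C(\bar U)$ define $u_w\in V$ by
\begin{equation}\label{eq:weak}
\int_U a_0e^{-w}\,\nabla u_w\cdot\nabla\varphi\,dx=f(\varphi)\qquad\text{for all }\varphi\in V.
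\end{equation}
A map between real Banach spaces is \emph{analytic} if near each point it is the sum of a normally convergent series of continuous homogeneous polynomials. The map $w\mapsto u_w$ is analytic by \eqref{eq:neumann} below. Hence $\g(w)=\h(u_w)$ is analytic whenever $\h:V\to\R$ is.

More generally, let $\xi$ be a centered Gaussian element of a separable Banach space $(E,\|\cdot\|)$, with Cameron--Martin space $(H,|\cdot|)$. Replacing $E$ by the support of $\xi$, we assume that $H$ is dense in $E$. For $\g:E\to\R$ put
\begin{equation}\label{eq:K}
K(b)=\inf\{|h|^2:\ h\in H,\ \g(h)\ge b\}.
\end{equation}
Suppose that $\g$ is analytic and nonconstant. Closed balls of $H$ are compact in $E$, so the infimum is attained for $\g(0)<b<\sup\g$. We call such a level $b$ \emph{regular} if $\g'(h)\ne0$ at every minimizer $h$. This is a first order condition, which says nothing about the number of minimizers or about the Hessian. Finally, let $Q$ be the lowest order nonzero term in the Taylor series of $\g-\g(0)$ at $0$, and let $k\ge1$ be its degree.

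\subsection{Asymptotic results}

\begin{theorem}\label{thm:main}
Let $\g:E\to\R$ be analytic and nonconstant, and let $b_\sigma=b_0+\kappa\sigma^\alpha$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The level $b_0$ is regular, $\kappa\in\R$ and $\alpha>0$.
\item[(b)] $b_0=\g(0)$, the polynomial $Q$ takes a positive value, $\kappa>0$ and $0<\alpha<k$.
\end{itemize}
Then \eqref{eq:law} holds as $\sigma\to0$ for some $c>0$, $\theta\in\R$ and integer $m\ge0$. The exponent $\theta$ is rational if $\alpha$ is rational or $\kappa=0$. Moreover:
\begin{itemize}
\item[(i)] The regular levels form an open subset of full Lebesgue measure in $(\g(0),\sup\g)$.
\item[(ii)] For $\kappa=0$, either $(\theta,m)=(1,0)$ or $\theta\le1/2$. As a function of $b_0$, the pair $(\theta,m)$ is piecewise constant, with finitely many pieces on each compact interval of regular levels.
\end{itemize}
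\end{theorem}

If $\alpha\ge k$ in (b), the event is not rare, because $\sigma^{-k}(\g(\sigma\xi)-\g(0))\to Q(\xi)$ almost surely.

We next show that for linear functionals of $u$ the conditions on $b_0$ and $Q$ hold automatically.

\begin{assumption}
The field $\xi$ has continuous paths on $\bar U$, and its covariance satisfies $\iint C(x,y)\,d\varrho(x)\,d\varrho(y)>0$ for every nonzero finite signed measure $\varrho$ on $\bar U$.
\end{assumption}

By the Hahn--Banach theorem, this says that $H$ is dense in $E=C(\bar U)$. It holds for every continuous stationary field with a positive spectral density, and so for the exponential, Mat\'ern and Gaussian covariances.

\begin{theorem}\label{thm:pde}
Let Assumption A hold, let $\ell\in V^*$, and suppose that $\g(w)=\ell(u_w)$ is nonconstant. Then every level in $(\g(0),\sup\g)$ is regular, and $Q$ takes a positive value.
\end{theorem}

\begin{corollary}\label{cor}
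In the setting of Theorem~\ref{thm:pde}, formula \eqref{eq:law} holds for all $b_0\in(\g(0),\sup\g)$, $\kappa\in\R$ and $\alpha>0$. It also holds for $b_0=\g(0)$, $\kappa>0$ and $0<\alpha<k$.
\end{corollary}

Assumption H2 of \cite{LLLZ} is the case $k=1$. For nonlinear analytic $\h$, Theorem~\ref{thm:main} applies at almost every level. If $\h$ is homogeneous of degree $p\ge1$, as are $\int u^2$ and $\int|\nabla u|^2$, it applies at every nonzero level in $(\g(0),\sup\g)$ under Assumption A. Indeed $u_{w+s}=e^su_w$ for constants $s$, so $\g'(w)1=p\,\g(w)$.

When $k=1$ and the level is close to $\g(0)$, the prefactor is explicit and analyticity is not needed. Write $\bar\Phi$ for the standard normal tail.

\begin{theorem}\label{thm:small}
Let $\g$ be measurable, with $\g(0)=0$ and a Lipschitz Fr\'echet derivative near $0$. Suppose that $s_0^2=\E(\g'(0)\xi)^2>0$. Then there is $\delta>0$ such that, uniformly in $0\le b\le\delta$ and $0<\sigma\le\delta$,
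\[
\PP\{\g(\sigma\xi)>b\}=\bar\Phi\big(\sqrt{K(b)}/\sigma\big)\,\big(1+O(b+\sigma)\big),\qquad \sqrt{K(b)}=b/s_0+O(b^2).
\]
\end{theorem}

Taking $b=\kappa\sigma^\alpha$ with $0<\alpha<1$ gives \eqref{eq:law} with $c=s_0/(\kappa\sqrt{2\pi})$, $\theta=1-\alpha$ and $m=0$. This is the formula of \cite[Theorem 1]{LLLZ}, now with relative error $O(\sigma^\alpha+\sigma^{2-2\alpha})$.

\subsection{Finite-dimensional approximation}
In general $c$, $\theta$ and $m$ have no closed form. They are determined by the following integral, which approximates the probability uniformly in the level.

\begin{proposition}\label{prop:red}
Let $F:E\times\R\to\R$ be analytic with $F(0,0)<0$, and put
\[
K_F(t)=\inf\{|h|^2:\ h\in H,\ F(h,t)\ge0\}.
\]
Suppose that $K_F(0)<\infty$ and that $D_wF(h,0)h\ne0$ at every minimizer $h$ for $t=0$. Then there are $n\ge1$, $\tau>0$, a compact semianalytic set $\Omega\subset S^{n-1}$, a function $\phi$ analytic near $\Omega\times[-\tau,\tau]$, and a positive continuous function $A$ on $\Omega\times[-\tau,\tau]$ such that
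\begin{equation}\label{eq:red}
\PP\{F(\eps\xi,t)>0\}=(1+O(\eps))\,\eps^{2-n}\int_\Omega A(\omega,t)\,e^{-\phi(\omega,t)/2\eps^2}\,d\omega
\end{equation}
as $\eps\to0$, uniformly in $|t|\le\tau$. For these $t$ we have $\min_\Omega\phi(\cdot,t)=K_F(t)$, and all minimum points are interior to $\Omega$. Also $D_wF(h,t)h>0$ at every minimizer $h$ for $K_F(t)$.
\end{proposition}

Here $d\omega$ is the uniform probability measure on the sphere.

\subsection{Examples}
Take $U=(0,1)$, $V=\{u\in H^1(U):u(0)=0\}$, $a_0=1$ and $f(\varphi)=\varphi(1)$. Then $u_w(1)=\int_0^1e^w$. Let $Z_0,Z_1,\dots$ be independent standard normal variables, and put $\zeta(x)=\sum_{j\ge1}\sqrt2\,Z_j\cos(j\pi x)/(j\pi)$. The fields in (a), (c) and (d) below satisfy Assumption A, because the cosines span a dense subspace of $C[0,1]$.

\begin{proposition}\label{prop:ex}\
\begin{itemize}
\item[(a)] Let $\xi=Z_0+Z_1\cos\pi x+\eps_0\sum_{j\ge2}2^{-j}Z_j\cos j\pi x$ with $\eps_0>0$ small. Then
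$\PP\{u_{\sigma\xi}(1)>e^2\}\sim c\,\sigma^{1/2}e^{-2/\sigma^2}$.
\item[(b)] Let $\xi$ be standard normal in $\R^3$ and $\g(w)=|w|^2-w_1^2w_2^2$. At the level $1$, $(\theta,m)=(0,1)$.
\item[(c)] Let $\xi=Z_0+\zeta$ and $\g(w)=(\bar w-1)^3-\|w-\bar w\|_{L^2}^2$, where $\bar w=\int_0^1w$. Then $K(0)=1$, but
$\PP\{\g(\sigma\xi)>0\}=O(\sigma^Ne^{-1/2\sigma^2})$ for every $N$.
\item[(d)] Let $\xi=Z_0+\zeta$, $\alpha>0$ and $\Lambda=\alpha\log(1/\sigma)$. For $\g(w)=-u_w(1)$ we have $K(-\sigma^\alpha)=\Lambda^2$ and
\[
\PP\{\g(\sigma\xi)>-\sigma^\alpha\}\sim\frac{\sigma}{\sqrt{2\pi}\,\Lambda}\Big(\frac{\sqrt\Lambda}{\sinh\sqrt\Lambda}\Big)^{1/2}e^{-\Lambda^2/2\sigma^2}.
\]
\end{itemize}
\end{proposition}

By (a), degenerate minimizers occur in Corollary~\ref{cor}, and the bound $1/2$ in Theorem~\ref{thm:main}(ii) is attained. By (b), the logarithm is needed in Theorem~\ref{thm:main}. By (c), regularity cannot be dropped there.

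The prefactor in (d) contains $e^{-\sqrt\Lambda/2}$, so it does not have the form \eqref{eq:law} for any real $\theta$ and $m$. Thus Corollary~\ref{cor} fails at $b_0=\sup\g$. The same event can be written $\{1/u_{\sigma\xi}(1)>\sigma^{-\alpha}\}$, so Theorem~\ref{thm:main} does not extend to negative powers of $\sigma$ either. We do not treat linear functionals at levels tending to $+\infty$.

\section{Technical proofs}\label{sec:proof}

The letters $c$ and $C$ denote positive constants that may change from line to line. Besides the compactness of balls of $H$ and the Cameron--Martin formula, we use two standard facts \cite{Bogachev,LT}. First, for any orthonormal basis $(e_j)$ of $H$, we may write $\xi=\sum Z_je_j$ with almost sure convergence in $E$. Second, if a centered Gaussian element $Y$ has a Cameron--Martin space whose embedding in $E$ has norm $\nu$, then
\begin{equation}\label{eq:fernique}
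\E e^{\lambda\|Y\|^2}<\infty\qquad\text{whenever }2\lambda\nu^2<1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
The following lemma evaluates the integral in \eqref{eq:red} along a moving level.

\begin{lemma}\label{lem:log}
In the setting of Proposition~\ref{prop:red}, put $\psi=\phi-K_F(t)$ and $t(s)=t_0+\kappa s^\gamma$, where $|t_0|<\tau$, $\kappa\in\R$ and $\gamma>0$. Then there are $c>0$, $\lambda\ge0$ and an integer $m\ge0$ such that
\[
\int_\Omega A(\omega,t(s))\,e^{-\psi(\omega,t(s))/s}\,d\omega\sim c\,s^\lambda(\log1/s)^m\qquad(s\to0).
\]
If $\gamma$ is rational or $\kappa=0$, then $\lambda$ is rational. For $\kappa=0$, the pair $(\lambda,m)$ is a piecewise constant function of $t_0$ with finitely many pieces.
\end{lemma}

\emph{Case (a).} Put $F(w,t)=\g(w)-b_0-t$. A minimizer $h$ is nonzero and satisfies $\g(h)=b_0$. By the Lagrange multiplier rule it is parallel to the $H$-gradient of $\g$, which is nonzero. Hence $\g'(h)h\ne0$. Apply Proposition~\ref{prop:red} with $\eps=\sigma$ and $t=\kappa\sigma^\alpha$, and then Lemma~\ref{lem:log} with $s=2\sigma^2$. This gives \eqref{eq:law} with $\theta=2-n+2\lambda$.

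\emph{Case (b).} Put
\[
F(w,t)=t^{-k}\big(\g(tw)-\g(0)\big)-1,\qquad F(w,0)=Q(w)-1.
\]
The Taylor series of $\g$ shows that $F$ is analytic. Since $Q$ takes a positive value and $H$ is dense, $K_F(0)<\infty$. At a minimizer $Q(h)=1$, so $Q'(h)h=k\ne0$.

Take $t=(\kappa\sigma^\alpha)^{1/k}$ and $\eps=\sigma/t=\kappa^{-1/k}\sigma^{1-\alpha/k}$. Then $\eps\to0$, and $t$ is a constant multiple of $\eps^{\alpha/(k-\alpha)}$. Moreover
\[
\{\g(\sigma\xi)>b_\sigma\}=\{F(\eps\xi,t)>0\},\qquad K_F(t)/\eps^2=K(b_\sigma)/\sigma^2.
\]
Proposition~\ref{prop:red} and Lemma~\ref{lem:log} give \eqref{eq:law} with $\theta=(1-\alpha/k)(2-n+2\lambda)$.

\emph{Statement (i).} The set of regular levels is open by the last assertion of Proposition~\ref{prop:red}. If $b$ is not regular, take a minimizer $h$ with $\g'(h)=0$. For small $s>0$ we have $\g((1-s)h)\ge b-Cs^2$, and so
\[
K(b-Cs^2)\le(1-s)^2K(b).
\]
Since $K(b)>0$, the monotone function $K$ has no finite derivative at $b$. By Lebesgue's differentiation theorem such levels form a null set.

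\emph{Statement (ii).} Piecewise constancy follows from Lemma~\ref{lem:log} and compactness. For the dichotomy we argue as is done for heat kernels in \cite{BBN}. If every minimum point of $\phi(\cdot,0)$ has a nondegenerate Hessian, there are finitely many of them, and Laplace's method gives $(\theta,m)=(1,0)$.

Otherwise choose coordinates $(x_1,x')\in\R\times\R^{n-2}$ at a minimum point, with $\partial_1$ in the kernel of the Hessian. Minimality forces $\partial_1^3\phi=0$ there, so $\psi\le C(x_1^4+|x'|^2)$ nearby. Hence
\begin{equation}\label{eq:half}
\PP\{\g(\sigma\xi)>b_0\}\ge c\,\sigma^{2-n}\sigma^{1/2}\sigma^{n-2}e^{-K(b_0)/2\sigma^2},
\end{equation}
and $\theta\le1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:pde}}
Fix $w\in C(\bar U)$ and put $a=a_0e^{-w}$. Give $L^2(U;\R^d)$ the inner product $(p,q)=\int a\,p\cdot q$, and let $\Gamma$ be the orthogonal projection onto the closed subspace $\nabla V$. The next lemma is a form of the laminate computation from small amplitude homogenization \cite{Tartar}.

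\begin{lemma}\label{lem:osc}
Let $p,q\in L^2(U;\R^d)$. Suppose that $p\ne0$, $q\ne0$ and $p\cdot q=0$ on a set $B$ of positive measure. Then $(\gamma q,\Gamma(\gamma p))>0$ for some $\gamma\in L^\infty(U)$ that vanishes outside $B$.
\end{lemma}

Define $p_0,q_0\in\nabla V$ by $f(\varphi)=(p_0,\nabla\varphi)$ and $\ell(\varphi)=(q_0,\nabla\varphi)$. For $\beta\in L^\infty(U)$, the operator $T_\beta p=\Gamma(\beta p)$ is self-adjoint on $\nabla V$. Put
\[
p_l(\beta)=T_\beta^lp_0,\qquad q_l(\beta)=T_\beta^lq_0,\qquad F_l(\beta)=(q_0,T_\beta^lp_0).
\]
With $\beta=1-e^{-v}$, equation \eqref{eq:weak} reads $(1-T_\beta)\nabla u_{w+v}=p_0$. So for small $v$,
\begin{equation}\label{eq:neumann}
\nabla u_{w+v}=\sum_{l\ge0}p_l(\beta),\qquad \g(w+v)=\sum_{l\ge0}F_l(\beta).
\end{equation}

If $\beta_j\to\beta$ boundedly and almost everywhere, then $T_{\beta_j}\to T_\beta$ strongly, so $p_l$, $q_l$ and $F_l$ converge. Every $\beta\in L^\infty(U)$ is such a limit of polynomials with rational coefficients. By Assumption A it is also such a limit of elements of $H$. Consequently the lowest order term of $\g(w+v)-\g(w)$ is $F_{k_w}(v)$, where $k_w\ge1$ is the least index for which $F_{k_w}$ does not vanish identically on $L^\infty(U)$. This index exists because $\g$ is analytic and nonconstant.

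We claim that if $k_w\ge2$, there are $v_1,\dots,v_N\in H$ with
\begin{equation}\label{eq:saddle}
v_1+\dots+v_N=0,\qquad F_{k_w}(v_j)>0\quad\text{for all }j.
\end{equation}
It suffices to find such $v_j$ in $L^\infty(U)$. We can then approximate $v_1,\dots,v_{N-1}$ by elements of $H$ and define $v_N$ as minus their sum.

Let $I(x)$ be the least $l$ such that $p_l(\beta)(x)\ne0$ for some rational polynomial $\beta$, with $I(x)=\infty$ if there is none. Define $J(x)$ in the same way from $q_l$. By continuity, for every $\beta\in L^\infty(U)$ we have $p_l(\beta)=0$ a.e.\ on $\{I>l\}$ and $q_l(\beta)=0$ a.e.\ on $\{J>l\}$. Let $\mu=\operatorname{ess\,inf}(I+J)$. The formula
\[
F_l'(\beta)\gamma=\sum_{i+j=l-1}\big(q_j(\beta),\gamma\,p_i(\beta)\big)
\]
shows that $F_l\equiv0$ for $1\le l\le\mu$. Hence $\mu<\infty$ and $k_w\ge\mu+1$. It also shows that $F_{\mu+1}(\beta)$ depends only on the restrictions of $\beta$ to the disjoint sets
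\[
B_i=\{I=i,\ J=\mu-i\},\qquad 0\le i\le\mu.
\]

Let $\gamma$ vanish outside $B_i$, and expand $(T_\beta+T_\gamma)^l$ into words. A word containing $T_\gamma$ contributes to $F_l(\beta+\gamma)$ only if it begins with $T_\beta^{\mu-i}$ and ends with $T_\beta^i$. Writing $p=p_i(\beta)$ and $q=q_{\mu-i}(\beta)$, we obtain
\begin{align}
F_{\mu+1}(\beta+\gamma)&=F_{\mu+1}(\beta)+(q,\gamma p),\label{eq:one}\\
F_{\mu+2}(\beta+\gamma)&=F_{\mu+2}(\beta)+L_\beta(\gamma)+(\gamma q,\Gamma(\gamma p)),\label{eq:two}
\end{align}
where $L_\beta$ is linear.

\emph{Case 1: $F_{\mu+1}\not\equiv0$.} Then $k_w=\mu+1$, so $\mu\ge1$. By \eqref{eq:one}, $F_{\mu+1}$ is affine in each of the $\mu+1$ blocks $\beta1_{B_i}$. Being homogeneous of degree $\mu+1$, it is linear in each block. So there is $\beta$ supported in $\bigcup B_i$ with $F_{\mu+1}(\beta)>0$. Changing the signs of an even number of blocks, in all possible ways, gives $2^\mu$ functions with the same value of $F_{\mu+1}$ and with sum zero. This proves \eqref{eq:saddle}.

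\emph{Case 2: $F_{\mu+1}\equiv0$.} Choose $i$ such that $B_i$ has positive measure. By \eqref{eq:one}, $p_i(\beta)\cdot q_{\mu-i}(\beta)=0$ a.e.\ on $B_i$ for every $\beta$.

By the definition of $I$ and $J$, there are $\beta',\beta''$ and a set $B\subset B_i$ of positive measure on which $p_i(\beta')\ne0$ and $q_{\mu-i}(\beta'')\ne0$. Along the line through $\beta'$ and $\beta''$, the values of $p_i$ and $q_{\mu-i}$ at almost every point of $B$ are nonzero polynomials in the parameter. By Fubini's theorem, some $\beta$ on this line makes both nonzero a.e.\ on $B$. The same is then true of $-\beta$.

By Lemma~\ref{lem:osc} and \eqref{eq:two}, there are $\gamma$ and $\gamma'$ such that $F_{\mu+2}$ is positive at the four points $\beta\pm s\gamma$ and $-\beta\pm s\gamma'$ when $s$ is large. Thus $k_w=\mu+2$, and \eqref{eq:saddle} holds.

We can now conclude. Taking $w=0$ in \eqref{eq:saddle} shows that $Q$ takes a positive value when $k\ge2$, and this is obvious when $k=1$. Next suppose that $h$ is a minimizer at a level $b>\g(0)$ and that $\g'(h)=0$. Apply \eqref{eq:saddle} with $w=h$. Some $v_j$ satisfies $\langle h,v_j\rangle_H\le0$. For small $\delta>0$, the vector $v=v_j-\delta h$ then has $\langle h,v\rangle_H<0$ and $F_{k_h}(v)>0$. So $\g(h+sv)>b$ and $|h+sv|<|h|$ for small $s>0$, contradicting minimality. \qed

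\subsection{Proof of Theorem~\ref{thm:small}}
Put $r=\sqrt{K(b)}$. Since $\g(h)=\g'(0)h+O(|h|^2)$ and $\g'(0)$ has norm $s_0$ on $H$, we have $r=b/s_0+O(b^2)$. For small $b$ there is a minimizer $h$, with $\g(h)=b$. The $H$-gradient of $\g$ at $h$ has norm $s_b\ge s_0/2$. By the Lagrange multiplier rule, $h=re$, where $e$ is the unit vector in the direction of this gradient.

Put $Z=\g'(h)\xi/s_b$ and $Y=\xi-Ze$. Then $Z$ is standard normal and independent of $Y$. Also $\g'(h)Y=0$ and $|Z|+\|Y\|\le C\|\xi\|$. Write $x=\sigma Z-r$, so that $\sigma\xi-h=xe+\sigma Y$. On the event $\{\sigma\|\xi\|\le\delta_0\}$, with $\delta_0$ small and fixed,
\[
\g(\sigma\xi)-b=s_bx+O(x^2+\sigma^2\|Y\|^2).
\]
The $x^2$ term is at most $s_b|x|/2$ when $\delta_0$ and $b$ are small. So for a constant $L$, on this event,
\[
x>L\sigma^2\|Y\|^2\ \Longrightarrow\ \g(\sigma\xi)>b\ \Longrightarrow\ x>-L\sigma^2\|Y\|^2 .
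\]
Put $z=r/\sigma$ and $v=L\sigma\|Y\|^2$. Up to an error $O(e^{-c/\sigma^2})$, the probability lies between $\E\bar\Phi(z+v)$ and $\E\bar\Phi(z-v)$. The error is $O(\sigma\bar\Phi(z))$ if $b$ is small.

Since $0\le-(\log\bar\Phi)'(y)\le1+\max(y,0)$, we have
\[
1-(1+z+v)v\le\frac{\bar\Phi(z+v)}{\bar\Phi(z)},\qquad \frac{\bar\Phi(z-v)}{\bar\Phi(z)}\le e^{(1+z)v}.
\]
Here $(1+z)v\le C(\sigma+b)\|\xi\|^2$. By \eqref{eq:fernique}, both bounds have expectation $1+O(\sigma+b)$. \qed

\subsection{Proof of propositions}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
\emph{Step 1: the boundary is a radial graph.}
Put $r=K_F(0)^{1/2}>0$. The ball $\mathcal B=\{|h|\le r\}$ is compact in $E$. On it $F(\cdot,0)\le0$, with equality exactly on the compact set $M$ of minimizers. Since $F(sh,0)<0$ for $h\in M$ and $0\le s<1$, the hypothesis gives $D_wF(h,0)h>0$ on $M$.

Let $S$ be the unit sphere of $H$, and put $S_\eta=\{\omega\in S:F(r\omega,0)\ge-\eta\}$. By compactness, $rS_\eta$ lies in any prescribed $E$-neighborhood of $M$ once $\eta$ is small. Hence there are $c_0>0$, $\rho\in(0,r)$ and $\eta\in(0,c_0\rho/6)$ with the following property. For $\omega\in S_{3\eta}$, $|s-r|\le\rho$ and $\|y\|,|t|\le\rho$, the derivatives of $F$ of order at most three are bounded at $(s\omega+y,t)$, and
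\begin{equation}\label{eq:mono}
\partial_sF(s\omega+y,t)\ge c_0 .
\end{equation}
For these $\omega$ we have $F((r-\rho)\omega,0)\le-c_0\rho$ and $F((r+\rho)\omega,0)\ge c_0\rho/2$. So for $\|y\|,|t|\le2\delta$ with $\delta$ small, the equation $F(R\omega+y,t)=0$ has a unique root $R=R(\omega,y,t)\in(r-\rho,r+\rho)$. By the implicit function theorem, $R$ is analytic, and the first three $y$-derivatives of $\Psi=R^2/2$ are bounded by a constant $L$.

As $(w,t)\to0$, $F(h+w,t)\to F(h,0)$ uniformly in $h\in\mathcal B$. Also $F(\cdot,0)$ has a negative maximum on each smaller ball. Choose first $\rho'\in(0,\rho)$ small, and then decrease $\delta$. We obtain that for $\omega\in S$, $0\le s\le r+\rho'$ and $\|y\|,|t|\le\delta$,
\begin{equation}\label{eq:loc}
F(s\omega+y,t)\ge0\quad\Longrightarrow\quad\omega\in S_\eta\ \text{ and }\ s>r-\rho'.
\end{equation}
In this range, therefore,
\begin{equation}\label{eq:graph}
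F(s\omega+y,t)>0\quad\Longleftrightarrow\quad\omega\in S_{2\eta}\ \text{ and }\ s>R(\omega,y,t),
\end{equation}
and the same holds with both strict inequalities replaced by $\ge$.

By \eqref{eq:mono}, $F((r+\rho'/2)h/r,0)>0$ for $h\in M$. So we can fix $\tau\in(0,\delta]$ such that
\begin{equation}\label{eq:Kt}
K_F(t)\le(r+\rho'/2)^2\qquad(|t|\le\tau).
\end{equation}
The last assertion of the proposition follows from \eqref{eq:mono}, \eqref{eq:loc} and \eqref{eq:Kt} with $y=0$.

\emph{Step 2: the choice of $n$.}
Take any orthonormal basis $(e_j)$ of $H$. Let $H_n$ be the span of $e_1,\dots,e_n$, and let $H'$ be its orthogonal complement. By compactness, $\nu=\sup\{\|y\|:y\in H',\ |y|\le1\}$ tends to zero as $n\to\infty$. The constants of Step 1 do not depend on $n$, so we can fix $n$ with
\[
L\nu^2\le\min(1/4,\delta/2),\qquad \nu(r+\rho)\le\delta/2.
\]
If $H$ is finite-dimensional, take $n=\dim H$. Put $\Omega=S_{2\eta}\cap H_n$. Write $\xi=X+Y$, where $X=\sum_{j\le n}Z_je_j$ and $Y=\sum_{j>n}Z_je_j$ are independent. By \eqref{eq:fernique}, $\E e^{L\|Y\|^2}<\infty$, and the event
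\[
\mathcal E=\{\eps|X|>r+\rho'\}\cup\{\eps\|Y\|>\delta\}
\]
has probability $O(\eps^{-n}e^{-(r+\rho')^2/2\eps^2})$.

\emph{Step 3: the phase.}
Fix $\omega\in S_{3\eta}\cap H_n$ and $t$, and omit them from the notation. Let $\nabla'\Psi(y)\in H'$ represent $D\Psi(y)$ on $H'$. On the closed convex set $\mathcal Y=\{y\in H':\|y\|\le\delta\}$, the map $-\nabla'\Psi$ has Lipschitz constant at most $L\nu^2\le1/4$ for the norm $|\cdot|$. Also $\|\nabla'\Psi\|\le L\nu^2\le\delta/2$. So it has a unique fixed point $y^*$, with $\|y^*\|\le\delta/2$, and $y^*$ is analytic in $(\omega,t)$ by the implicit function theorem. The function $R(y)^2+|y|^2$ is strictly convex on $\mathcal Y$, and $y^*$ is its minimum point. Define
\[
\phi(\omega,t)=R(y^*)^2+|y^*|^2 .
\]

The point $R(y^*)\omega+y^*$ is a zero of $F(\cdot,t)$ with squared norm $\phi(\omega,t)$, so $\phi\ge K_F(t)$. Conversely, write a minimizer for $K_F(t)$ as $h=s\omega+y$, with $\omega\in S\cap H_n$ and $y\in H'$. By \eqref{eq:Kt}, $s\le r+\rho'$ and $\|y\|\le\delta$. So $\omega\in\Omega$ and $|h|^2\ge R(y)^2+|y|^2\ge\phi(\omega,t)$. Hence $\min_\Omega\phi(\cdot,t)=K_F(t)$.

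By \eqref{eq:loc}, every minimum point lies in $S_\eta$, and so at a distance bounded below from $S^{n-1}\setminus\Omega$. Taylor's formula gives, uniformly in $t$,
\begin{equation}\label{eq:lower}
\int_\Omega e^{-\phi/2\eps^2}\,d\omega\ge c\,\eps^{n-1}e^{-K_F(t)/2\eps^2}.
\end{equation}

\emph{Step 4: the probability.}
The direction $X/|X|$ is uniform and independent of $|X|$, and $\PP\{|X|>z\}=c_nz^{n-2}e^{-z^2/2}(1+O(z^{-2}))$. By \eqref{eq:graph}, up to an error of at most $\PP(\mathcal E)$, the probability in \eqref{eq:red} equals
\[
(1+O(\eps^2))\,c_n\eps^{2-n}\int_\Omega\E\Big[R(\eps Y)^{n-2}e^{-\Psi(\eps Y)/\eps^2};\ \|\eps Y\|\le\delta\Big]\,d\omega .
\]
Shift $Y$ by $y^*/\eps$. Since $y^*=-\nabla'\Psi(y^*)$, the linear term in the Cameron--Martin formula is
\[
\sum_{j>n}\langle y^*,e_j\rangle_HZ_j=-D\Psi(y^*)Y.
\]
So the expectation equals
\[
e^{-\phi/2\eps^2}\,\E\Big[R(y^*+\eps Y)^{n-2}e^{-\Delta};\ \|y^*+\eps Y\|\le\delta\Big],
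\]
where $\Delta=\eps^{-2}\{\Psi(y^*+\eps Y)-\Psi(y^*)-\eps D\Psi(y^*)Y\}$. On the indicated event,
\[
|\Delta|\le\tfrac L2\|Y\|^2,\qquad \big|\Delta-\tfrac12D^2\Psi(y^*)[Y,Y]\big|\le L\eps\|Y\|^3 .
\]
The event contains $\{\|Y\|\le\delta/2\eps\}$, and $\E e^{L\|Y\|^2}<\infty$. Therefore the last expectation is $A/c_n+O(\eps)$, uniformly in $(\omega,t)$, where
\[
A(\omega,t)=c_nR(y^*)^{n-2}\,\E\exp\big(-\tfrac12D^2\Psi(y^*)[Y,Y]\big).
\]
This function is positive, and it is continuous by dominated convergence. By \eqref{eq:Kt} and \eqref{eq:lower}, $\PP(\mathcal E)$ is exponentially small relative to the main term. This proves \eqref{eq:red}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
(a) Write $h=z_0+z\cos\pi x+v$, where $v$ is orthogonal in $L^2$ to $1$ and $\cos\pi x$. Then $|h|^2=z_0^2+z^2+|v|^2$ and $\|v\|\le\eps_0|v|$. The constraint $u_h(1)=e^2$ reads $z_0=2-g$, where $g=\log\int_0^1 e^{z\cos\pi x+v}$. We have
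\[
\int_0^1e^{z\cos\pi x}dx=\sum_{j\ge0}\frac{(z^2/4)^j}{(j!)^2},\qquad \int_0^1e^{z\cos\pi x}v\,dx=O(z^2\|v\|).
\]
So $g\le z^2/4-cz^4+C(z^2\|v\|+\|v\|^2)$ for $|h|\le3$. If $\eps_0$ is small, it follows that on the constraint set, for $|h|\le3$,
\[
|h|^2-4=z^2+|v|^2-4g+g^2\ge c\,(z^4+|v|^2).
\]
When $v=0$ the left side is $O(z^4)$. Thus $K(e^2)=4$, and the only minimizer is the constant $2$.

In the preceding proof take $e_1=1$ and $e_2=\cos\pi x$. There $\phi(\omega,0)$ is the squared norm of a point of the constraint set, and it is at most $R(\omega,0,0)^2$. Hence $\phi-4\ge c(\omega_2^4+\sum_{j>2}\omega_j^2)$ near $\omega=e_1$, and the Hessian of $\phi$ is degenerate there. By \eqref{eq:red} and \eqref{eq:half}, the probability has exact order $\sigma^{1/2}e^{-2/\sigma^2}$. Theorem~\ref{thm:main} supplies the constant.

(b) The minimizers are the unit vectors with $w_1w_2=0$, and the level is regular. Here $n=3$ and $\phi-1=R^2-1=R^4\omega_1^2\omega_2^2$. So $\int_\Omega e^{-(\phi-1)/2\sigma^2}d\omega$ has exact order $\sigma\log(1/\sigma)$, and \eqref{eq:red} gives the claim.

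(c) The inequality $\g(h)\ge0$ forces $\bar h\ge1$, so $K(0)=1$. The event is $\{\sigma Z_0>1+(\sigma\|\zeta\|_{L^2})^{2/3}\}$. Its probability is at most
\[
e^{-1/2\sigma^2}\,\E\exp\big(-\sigma^{-4/3}\|\zeta\|_{L^2}^{2/3}\big).
\]
Since $\zeta$ has infinite rank, $\|\zeta\|_{L^2}$ has negative moments of all orders. So the expectation is $O(\sigma^N)$ for every $N$.

(d) By Jensen's inequality, $\log\int_0^1 e^v\ge0$ when $\int_0^1v=0$. Hence $K(-\sigma^\alpha)=\Lambda^2$. The probability equals $\E\bar\Phi(z+y)$, where $z=\Lambda/\sigma$ and $y=\sigma^{-1}\log\int_0^1 e^{\sigma\zeta}\ge0$. The bounds $x\le-(\log\bar\Phi)'(x)\le x+1/x$ give
\[
e^{-(z+y+1/z)y}\le\bar\Phi(z+y)/\bar\Phi(z)\le e^{-zy}.
\]
Outside an event of probability $O(e^{-c/\sqrt\sigma})$ we have $\|\zeta\|\le\sigma^{-1/4}$. Then $y=O(\sigma^{1/2})$ and $zy=\Lambda\|\zeta\|_{L^2}^2/2+o(1)$, uniformly. So the probability is equivalent to $\bar\Phi(z)$ times
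\[
\E e^{-\Lambda\|\zeta\|_{L^2}^2/2}=\prod_{j\ge1}\Big(1+\frac{\Lambda}{j^2\pi^2}\Big)^{-1/2}=\Big(\frac{\sqrt\Lambda}{\sinh\sqrt\Lambda}\Big)^{1/2}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of supporting lemmas}

Let $\R_{\rm an}$ be the real field with restricted analytic functions. Let $\R_{\rm an}^\R$ be its expansion by all real powers, and $\R_{\rm an,exp}$ its expansion by the exponential. We use three published facts.
\begin{itemize}
\item[(O1)] All three structures are o-minimal \cite{DM,Miller}. In particular, definable subsets of $\R$ are finite unions of points and intervals, and bounded definable functions of one variable have one-sided limits.
\item[(O2)] Let $g(y,s)$ be definable in $\R_{\rm an}^\R$. There is a finite set of exponents such that, for each $y$, either $g(y,s)=0$ for all small $s>0$, or $g(y,s)\sim c(y)s^r$ as $s\to0$ with $c(y)\ne0$ and $r$ in this set. If $g$ is definable in $\R_{\rm an}$, the exponents are rational. See \cite[Proposition 5.2]{Miller} and \cite{DM}.
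\item[(O3)] Let $g(x,y)$ be definable in $\R_{\rm an}$ and integrable in $x$ for each $y$. Then $\int g(x,y)\,dx$ is a finite sum $\sum_ig_i(y)\prod_j\log g_{ij}(y)$, where the $g_i$ and the $g_{ij}>0$ are definable in $\R_{\rm an}$. See \cite{CLR} and \cite[Theorem 1.3]{CM}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
The integrals belonging to any two positive continuous amplitudes have a ratio bounded above and below. The ratio is uniformly close to $1$ when the amplitudes are uniformly close. By the Weierstrass theorem, it therefore suffices to treat a positive polynomial $A$, and $(\lambda,m)$ does not depend on $A$. Put
\[
\Theta(t,z)=\int_{\{\omega\in\Omega:\ \psi(\omega,t)\le z\}}A(\omega,t)\,d\omega,\qquad W(y,s)=\Theta(t(s),ys).
\]
The integral in the lemma equals $\int_0^\infty e^{-y}W(y,s)\,dy$. The function $W$ is bounded and nondecreasing in $y$. It is positive because $\psi(\cdot,t)$ vanishes at an interior point of $\Omega$.

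The function $\psi$ is definable in $\R_{\rm an}$, and an integral over the sphere is a multiple of a Lebesgue integral over the corresponding cone in the unit ball. So (O3) applies to $\Theta$, and
\[
W=\sum_ig_i\prod_j\log g_{ij}
\]
with $g_i(y,s)$ and $g_{ij}(y,s)$ definable in $\R_{\rm an}^\R$. If $\gamma$ is rational or $\kappa=0$, they are definable in $\R_{\rm an}$, and all exponents below are rational.

Let $g(y,s)$ be any definable function. We claim that on some region
\[
D=\{y\ge y_0,\ 0<s\le y^{-N}\},
\]
either $g\equiv0$, or
\begin{equation}\label{eq:monomial}
g=\pm y^ps^rv(y,s),\qquad C^{-1}\le v\le C,
\end{equation}
where $v(y,s)$ converges as $s\to0$ for each $y$. Indeed, by (O1) and (O2), the same alternative and the same exponent $r$ occur for all large $y$. The coefficient $c(y)$ is definable, so (O2) in the variable $1/y$ gives $c(y)\sim c_1y^p$ with $c_1\ne0$. Consider the supremum of the $s_1\le1$ such that $g/(c(y)s^r)\in[1/2,2]$ on $(0,s_1)$, or such that $g=0$ there in the first alternative. It is a positive definable function of $y$, so it exceeds $y^{-N}$ for some $N$ and all large $y$. This proves the claim.

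Apply \eqref{eq:monomial} to each $g_{ij}$. The logarithm is definable on $[C^{-1},C]$, so $\log v$ is definable. Hence, on a region $D$,
\[
W(y,s)=\sum_{j,l}G_{jl}(y,s)\,(\log1/s)^j(\log y)^l,
\]
a finite sum with definable $G_{jl}$. Shrink $D$ so that the claim applies to each $G_{jl}$, and discard the terms that vanish. Let $\lambda$ be the least exponent of $s$ among the remaining terms, and let $m$ be the largest $j$ for which it occurs. For $y\ge y_0$ the limit
\[
W_0(y)=\lim_{s\to0}\frac{W(y,s)}{s^\lambda(\log1/s)^m}
\]
exists. It is a nonempty sum of terms of exact order $y^{p_l}(\log y)^l$ with distinct $l$, so it is positive for large $y$. Since $W$ is bounded, $\lambda\ge0$.

On $D$, for $s$ below a fixed $s_1\le1/3$, we also have
\begin{equation}\label{eq:dom}
W(y,s)\le C(1+y)^{N'}s^\lambda(\log1/s)^m
\end{equation}
for some $N'$. If $y\ge y_0$ and $s>y^{-N}$, then $W\le C\le C(y^Ns)^\lambda$, so \eqref{eq:dom} persists after increasing $N'$. By monotonicity it holds for $y<y_0$ too. For such $y$, the ratio defining $W_0(y)$ is bounded and definable in $\R_{\rm an,exp}$, so it converges by (O1). Dominated convergence now gives the stated equivalent, with $c=\int_0^\infty e^{-y}W_0(y)\,dy\in(0,\infty)$.

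Finally let $\kappa=0$. The argument shows that $\Theta(t_0,z)$ has exact order $z^{\lambda}(\log1/z)^m$ as $z\to0$. Therefore
\[
\lambda=\lim_{z\to0}\frac{\log\Theta(t_0,z)}{\log z},\qquad m=\lim_{z\to0}\frac{\log(z^{-\lambda}\Theta(t_0,z))}{\log\log(1/z)}
\]
are functions of $t_0$ definable in $\R_{\rm an,exp}$. Their values are rational. By (O1), each takes finitely many values, and each level set is a finite union of points and intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
At each point of $B$, the unit vectors $e$ with $(e\cdot p)(e\cdot q)>0$ form an open set, which contains $(p+q)/|p+q|$. Using a countable dense set of directions, we find a single $e$ for which this inequality holds on a set $B'\subset B$ of positive measure. Put $c_N(x)=\cos(Ne\cdot x)$. We claim that for every $v\in L^2(U;\R^d)$,
\begin{equation}\label{eq:lam}
\Gamma(c_Nv)-c_N(e\cdot v)e\to0\quad\text{in }L^2\text{ as }N\to\infty.
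\end{equation}
The operators involved are uniformly bounded, so it suffices to check two families of fields whose span is dense.

If $v=\chi e$ with $\chi\in C_c^\infty(U)$, then $c_Nv=\nabla\big(N^{-1}\chi\sin(Ne\cdot x)\big)+O(1/N)$, and \eqref{eq:lam} follows. If $v=a^{-1}\chi$ with $\chi\in C_c^\infty(U;e^\perp)$, then for $\varphi\in V$,
\[
(c_Nv,\nabla\varphi)=-\int_Uc_N(\nabla\cdot\chi)\,\varphi\,dx .
\]
The unit ball of $V$ is precompact in $L^2_{\rm loc}(U)$, and $c_N\nabla\cdot\chi$ tends weakly to zero with support in a fixed compact set. So the right side tends to zero uniformly on this ball. Thus $\Gamma(c_Nv)\to0$, which is \eqref{eq:lam} in this case.

Now take $\gamma=c_N1_{B'}$. By \eqref{eq:lam} with $v=1_{B'}p$ and the Riemann--Lebesgue lemma,
\[
(\gamma q,\Gamma(\gamma p))\to\frac12\int_{B'}a\,(e\cdot p)(e\cdot q)\,dx>0.\qedhere
\]
\end{proof}

\end{document}
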